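\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\on}{\operatorname}
\newcommand{\mor}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{An elementary proof of the self-injectivity criterion for Postnikov diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasquali proved that the finite-dimensional Jacobian algebra $\Lambda$ of a $(k,n)$-Postnikov diagram is self-injective exactly when the diagram is symmetric under rotation by $2\pi k/n$, and that the rotation then induces a Nakayama automorphism. We give a short proof of this theorem which uses no triangulated categories, cluster tilting theory, projective resolutions or completions. The algebra $\Lambda$ has a multiplicative basis consisting of pairs of interlacing lattice paths. For a symmetric diagram, a Frobenius form can be read off from this basis. The converse comes from the fact that strands with consecutive names have to cross.
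\end{abstract}

\maketitle

\section*{Introduction}

A $(k,n)$-Postnikov diagram $D$ is a system of $n$ oriented curves in a disk \cite{Pos06}. It determines a collection $\I$ of $k$-element subsets of $\{1,\dots,n\}$, which index a cluster of Pl\"ucker coordinates on the Grassmannian \cite{Sco06}. Jensen-King-Su \cite{JKS16} attach to each such subset $I$ a module $L_I$ over an algebra $B=B(k,n)$. This article is about the stable endomorphism algebra
\[
  \Lambda=\underline{\on{End}}_B(T),\qquad\text{where } T=\bigoplus_{I\in\I}L_I .
\]
By work of Baur-King-Marsh \cite{BKM16}, it is the Jacobian algebra of a planar quiver with potential associated to $D$.

Pasquali showed that $\Lambda$ is self-injective precisely when $D$ is symmetric under rotation by $2\pi k/n$, and determined the Nakayama permutation and a Nakayama automorphism in that case \cite[Theorem 7.2 and Corollary 7.3]{Pas20}. This provides many self-injective quivers with potential in the sense of \cite{HI11}, and has been applied in \cite{PTZ18,Gra20,Kor22}.

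The proof in \cite{Pas20}, which is the only one we know of, takes place in the stable category of Cohen-Macaulay modules over the completion of $B$. It combines four results: this category is 2-Calabi-Yau \cite{GLS08,JKS16}; the object $T$ is cluster tilting \cite{JKS16}; a cluster tilting object has a self-injective endomorphism algebra if and only if it is fixed by $[2]$ \cite{IO13}; and the functor $[2]$ is a rotation (\cite{DL16}, or a computation with projective resolutions in \cite{Pas20}). One must also compare $B$ with its completion.

We prove the same theorem without any of these. We encode subsets by height functions $h:\Z\to\Z$, so that a pair $h\leq g$ gives a morphism between the corresponding modules. This morphism is nonzero in the stable category if and only if
\[
  h\leq g\leq \nu h,\qquad\text{where } (\nu h)(i)=h(i+k)-1 .
\]
These inequalities imply $g\leq\nu h\leq\nu g$. Hence, for a symmetric diagram, each basis element of $\Lambda$ has a complementary one, and we obtain a Frobenius form. For the converse we let $g$ be maximal among the height functions of $D$ between $h$ and $\nu h$. If $\Lambda$ is self-injective and $g\neq\nu h$, the two labels at a crossing of suitable strands $i$ and $i+1$ lead to a contradiction.

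About the collection $\I$, the algebraic argument only borrows the standard facts that it contains the cyclic intervals and that its members are pairwise noncrossing. Its maximality is never used. As in \cite{Pas20}, we quote the plabic tilings of \cite{OPS15} to restate the symmetry of $D$ as $\I+k=\I$, and the isomorphism of \cite{BKM16} to restate the result for Jacobian algebras. Neither of these results concerns injectivity or duality.

Several ingredients have precedents. Height functions are the profiles, or rims, of \cite{JKS16}, and the morphisms between the modules $L_I$ are described in \cite[Lemma 7.4]{BKM16}. Baur-Bogdanic \cite{BB17} used projective resolutions to show that the second syzygy of $L_I$ is $L_{I+k}$ and to compute $\on{Ext}^2(L_I,L_J)$, so the dimensions of the stable morphism spaces are implicit in their work. Interlacing conditions like ours are familiar from higher Auslander algebras of type $A$ \cite{OT12}, and our Frobenius form is an explicit counterpart of the Serre duality used in \cite{Pas20}. The contribution of this article is the direct argument of Proposition~\ref{prop:stable} and Section~\ref{sec:main}.

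Section~\ref{sec:notation} fixes conventions, and Section~\ref{sec:post} contains what we need about Postnikov diagrams. In Section~\ref{sec:B} we find a basis of $\Lambda$. We prove the theorem in Section~\ref{sec:main} and illustrate it in Section~\ref{sec:ex}.

\section{Notation and conventions}\label{sec:notation}

Algebras are over $\C$, modules are left modules, and the product $ba$ of two morphisms means $a$ followed by $b$. For a finite-dimensional algebra $\Lambda$, the dual $\Lambda^\vee=\on{Hom}_\C(\Lambda,\C)$ is a bimodule via $(\lambda F\mu)(x)=F(\mu x\lambda)$. If $\psi$ is an automorphism of $\Lambda$, then $\Lambda_\psi$ denotes the regular bimodule with its right action twisted by $\psi$. We call $\psi$ a \emph{Nakayama automorphism} if $\Lambda_\psi\cong\Lambda^\vee$ as bimodules, in which case $\Lambda$ is self-injective. For a basic self-injective algebra with a complete set of primitive orthogonal idempotents $e_I$, the \emph{Nakayama permutation} $\sigma$ is defined by $\Lambda e_I\cong(e_{\sigma(I)}\Lambda)^\vee$.

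We set $[n]=\Z/n\Z$, and do not distinguish an integer from its class when testing membership in a subset of $[n]$. Translation by $k$ on subsets, and on collections of subsets, is written $I+k$ and $\I+k$. An \emph{interval} always means a set $\{i+1,\dots,i+k\}\subseteq[n]$.

We assume that $2\leq k\leq n-2$. For $k\in\{1,n-1,n\}$ there is nothing to prove: every $k$-element set is an interval, so the algebra $\Lambda$ is zero, and every reduced diagram is symmetric. (It is the inscribed $n$-gon if $k=1$ or $k=n-1$, and the rotation is trivial if $k=n$.)

\section{Postnikov diagrams}\label{sec:post}

\begin{defin}[{\cite[\S14]{Pos06}, \cite[Definition 2.1]{BKM16}}]
Mark $n$ equally spaced points $1,\dots,n$ clockwise on the boundary of a disk. A \emph{$(k,n)$-Postnikov diagram} is a family of simple oriented curves in the disk, called strands, where strand $i$ runs from $i$ to $i+k$. They are subject to the following conditions.
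\begin{enumerate}
  \item There are finitely many crossings, each transverse and involving two strands.
  \item Each strand is crossed alternately from the left and from the right, counting the marked points as crossings.
  \item Two strands which meet at two points pass through these points in opposite orders.
\end{enumerate}
Diagrams are \emph{equivalent} if they differ by isotopies and by moves which create or remove an oriented digon. A diagram is \emph{reduced} if no digon can be removed. It is \emph{symmetric} if it is equivalent to a diagram invariant under the clockwise rotation $\rho$ by $2\pi k/n$.
\end{defin}

From now on $D$ is a reduced $(k,n)$-Postnikov diagram. Each region of $D$ is either \emph{oriented} or \emph{alternating}, according to the directions of the strands along its boundary. The \emph{label} of an alternating region is the set of strands having that region on their left. We write $\I$ for the collection of labels, which is unchanged under equivalence.

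\begin{thm}[{\cite{Sco06}, \cite[Theorem 1.5]{OPS15}}]\label{thm:labels}
The labels are distinct $k$-element sets, and those of the alternating regions at the boundary are the $n$ intervals. Any two labels $I,J$ are \emph{noncrossing}: there are no cyclically ordered $a,b,c,d\in[n]$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$.
\end{thm}

The next observation will take the place of cluster tilting theory.

\begin{lemma}\label{lem:cross}
For every $i\in[n]$ there is a set $S\subseteq[n]\setminus\{i,i+1\}$ such that both $S\cup\{i\}$ and $S\cup\{i+1\}$ lie in $\I$.
\end{lemma}

\begin{proof}
The points $i,\ i+1,\ i+k,\ i+k+1$ are distinct and cyclically ordered, so strands $i$ and $i+1$ cross in the interior of the disk. At a crossing, consider the region between the two incoming segments and the region between the two outgoing ones. Neither is oriented, so both have labels. They lie on opposite sides of strand $i$, on opposite sides of strand $i+1$, and on the same side of any other strand. Since the labels have equal size, they are as claimed.
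\end{proof}

The quiver $Q$ of $D$ has vertex set $\I$ and an arrow through each crossing, joining the two alternating regions there in the direction of the strands. Each oriented region is surrounded by an oriented cycle of $Q$, called a face. One recovers $D$ up to isotopy by joining, inside every face, the midpoint of each arrow to the midpoint of the next. The potential $W$ is the sum of the clockwise faces minus the sum of the counterclockwise ones. Deleting the vertices which are intervals gives a quiver with potential $(\underline Q,\underline W)$. Its Jacobian algebra $\wp(\underline Q,\underline W)$ is the path algebra of $\underline Q$ modulo the cyclic derivatives of $\underline W$.

\begin{thm}[{\cite[Proposition 9.4 and Theorem 9.12]{OPS15}, \cite[Theorem 5.7]{BKM16}}]\label{thm:tiling}
Let $v_1,\dots,v_n$ be the vertices, in clockwise order, of a regular $n$-gon centred at the origin, and put $v_I=\sum_{i\in I}v_i$. For each $K\subseteq[n]$ of size $k-1$ or $k+1$ which is comparable under inclusion with at least three labels $I$, take the convex hull of the corresponding points $v_I$. These polygons tile the regular $n$-gon spanned by the points $v_I$ with $I$ an interval. The tiling is a drawing of $Q$ with its faces, and the size of $K$ determines the orientation of the face.
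\end{thm}

The following translation of symmetry, together with its proof, is due to Pasquali \cite[\S3]{Pas20}.

\begin{lemma}\label{lem:sym}
The diagram $D$ is symmetric if and only if $\I+k=\I$.
\end{lemma}

\begin{proof}
In a $\rho$-invariant diagram, $\rho$ takes strand $i$ to strand $i+k$. So it takes the region labelled $I$ to a region labelled $I+k$, and $\I+k=\I$.

Conversely, let $\I+k=\I$. Since $\rho(v_I)=v_{I+k}$, the rotation maps the tile of $K$ to the tile of $K+k$, which has the same orientation. Thus the strands drawn through the midpoints of the arrows are permuted by $\rho$. Rescaling the $n$-gon radially to a disk and rounding corners, both of which can be done compatibly with $\rho$, gives an invariant diagram isotopic to $D$.
\end{proof}

In the symmetric case, $\rho$ therefore induces an automorphism $\Psi$ of $\wp(\underline Q,\underline W)$. It sends the vertex $I$ to $I+k$, and an arrow $I\to J$ to the arrow $I+k\to J+k$.

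\section{The boundary algebra and stable morphisms}\label{sec:B}

Take the quiver with vertices $[n]$ and arrows $x_i:i-1\to i$ and $y_i:i\to i-1$, and let $x=\sum x_i$ and $y=\sum y_i$. The algebra $B$ of \cite{JKS16} is its path algebra modulo $xy=yx$ and $x^k=y^{n-k}$. The element $t=xy$ is central.

For a $k$-element set $I$, the module $L_I$ has a copy of $\C[t]$ at each vertex. The pair $(x_i,y_i)$ acts by $(1,t)$ if $i\in I$, and by $(t,1)$ otherwise. The projective module at vertex $i$ is $L_{\{i+1,\dots,i+k\}}$ \cite[Remark 7.2]{BKM16}, so $B$ is the direct sum of the modules $L_I$ with $I$ an interval. We write $\underline{\on{Hom}}_B$ and $\underline{\on{End}}_B$ for morphisms modulo those factoring through a projective module.

\begin{defin}
A \emph{height function} is a map $h:\Z\to\Z$ such that, for all $i$,
\[
  h(i)-h(i-1)\in\{0,1\}\qquad\text{and}\qquad h(i+n)=h(i)+n-k .
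\]
Its \emph{label} is $\ell(h)=\{i\in[n]\mid h(i)=h(i-1)\}$. We order height functions pointwise, and define $\nu h$ by $(\nu h)(i)=h(i+k)-1$.
\end{defin}

Every $k$-element set is the label of a height function, which is unique up to an additive constant. The difference of two height functions is $n$-periodic. The map $\nu$ is an automorphism of the ordered set of height functions, it commutes with adding constants, and $\ell(\nu h)=\ell(h)-k$. Note also that $h\leq\nu h$ if and only if $\ell(h)$ is not an interval.

On $L_{\ell(h)}$ the arrow $x_i$ acts by $t^{h(i)-h(i-1)}$. A morphism $L_{\ell(h)}\to L_{\ell(g)}$ commutes with $t$, so at vertex $i$ it is multiplication by a polynomial $u_i$. Commuting with $x_i$, or with $y_i$, amounts to the equation $u_it^{h(i)-g(i)}=u_{i-1}t^{h(i-1)-g(i-1)}$. Thus for $h\leq g$ we have a morphism
\[
  \mor gh:L_{\ell(h)}\to L_{\ell(g)},\qquad\text{multiplication by } t^{g(i)-h(i)}\text{ at vertex } i .
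\]
Moreover, for fixed $h$, the morphisms $\mor gh$ with $g\geq h$ and $\ell(g)=J$ form a $\C$-basis of $\on{Hom}_B(L_{\ell(h)},L_J)$. Adding the same constant to $g$ and $h$ does not change $\mor gh$, so every composite of two basis elements can be computed by the rule
\begin{equation}\label{eq:mult}
  \mor fg\mor gh=\mor fh .
\end{equation}

\begin{prop}\label{prop:stable}
For height functions $h\leq g$, the following are equivalent:
\begin{enumerate}
  \item there is a height function $p$ such that $h\leq p\leq g$ and $\ell(p)$ is an interval;
  \item $g\not\leq\nu h$.
\end{enumerate}
The morphisms $\mor gh$ with $\ell(g)=J$ which satisfy these conditions span the space of maps $L_{\ell(h)}\to L_J$ factoring through a projective. Hence those with $h\leq g\leq\nu h$ give a basis of $\underline{\on{Hom}}_B(L_{\ell(h)},L_J)$.
\end{prop}

\begin{proof}
If $p$ is as in (1), with label $\{i+1,\dots,i+k\}$, then $h(i+k)\leq p(i+k)=p(i)\leq g(i)$. This gives (2).

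Conversely, (2) says that $h(i+k)\leq g(i)$ for some $i$. Let $p$ have label $\{i+1,\dots,i+k\}$ and $p(i)=g(i)$. From $i$ to $i+k$ the function $p$ is constant, so $h\leq p\leq g$ there because $h$ and $g$ are nondecreasing. From $i+k$ to $i+n$ it rises at every step. So on this range $p-h$ is nondecreasing and starts out nonnegative, while $g-p$ is nonincreasing and ends at $0$. Thus $h\leq p\leq g$ on a full period, proving (1).

A map factoring through a projective factors through a free module. It is therefore a sum of maps factoring through modules $L_I$ with $I$ an interval, and the remaining claims follow from \eqref{eq:mult}.
\end{proof}

Now let $T=\bigoplus_{I\in\I}L_I$ and $\Lambda=\underline{\on{End}}_B(T)$, and let $X$ be the set of height functions with label in $\I$. By Proposition~\ref{prop:stable}, $\Lambda$ has a finite basis consisting of the elements
\begin{equation}\label{eq:basis}
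  \mor gh\qquad\text{with } g,h\in X\text{ and } h\leq g\leq\nu h,
\end{equation}
where pairs differing by a common constant are identified. Non-composable basis elements have product zero. The other products are given by \eqref{eq:mult}, whose right hand side is zero in $\Lambda$ unless $f\leq\nu h$.

If $I=\ell(h)\in\I$ is not an interval, we write $e_I=\mor hh$. These orthogonal idempotents sum to $1$. The algebra $e_I\Lambda e_I$ has the form $\C[t]/(t^N)$ with $N\geq1$, so $\Lambda e_I$ is indecomposable.

\section{Self-injectivity}\label{sec:main}

Suppose first that $\I+k=\I$, so that $\nu$ permutes $X$. Let $\Phi$ be the automorphism of $B$ which adds $k$ to all indices. Identifying vertex $i$ of $L_I$ with vertex $i+k$ of $L_{I+k}$ gives an isomorphism $\varphi$ from $T$ to its twist ${}_\Phi T$. The automorphism of $\Lambda$ considered in \cite{Pas20} is $\psi(a)=\varphi a\varphi^{-1}$. It shifts the components of a morphism by $k$ vertices, so
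\[
  \psi\mor gh=\mor{\nu^{-1}g}{\nu^{-1}h}\qquad\text{and}\qquad\psi(e_I)=e_{I+k}.
\]

\begin{prop}\label{prop:if}
If $\I+k=\I$, then $\Lambda_\psi\cong\Lambda^\vee$ as bimodules.
\end{prop}

\begin{proof}
For an element $a=\mor gh$ of the basis \eqref{eq:basis}, put $a^*=\mor{\nu h}{g}$. This is again in the basis, since $g\leq\nu h\leq\nu g$. We have $a^{**}=\mor{\nu g}{\nu h}=\psi^{-1}(a)$, so $*$ permutes the basis.

Let $\tau:\Lambda\to\C$ be the linear form with value $1$ on the basis elements of the form $\mor{\nu h}{h}$ and value $0$ on the others. By \eqref{eq:mult}, for basis elements $a$ and $b$,
\[
  \tau(ba)=\begin{cases}1&\text{if } b=a^*,\\ 0&\text{otherwise.}\end{cases}
\]
So the left module map $m:\Lambda\to\Lambda^\vee$ given by $m(a)(b)=\tau(ba)$ is bijective. Since $\psi(b)^{**}=b$, the conditions $b=a^*$ and $a=\psi(b)^*$ are equivalent. Hence $\tau(ba)=\tau(a\psi(b))$ for basis elements, and then for all $a,b\in\Lambda$. It follows that
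\[
  m(a\psi(\lambda))(b)=\tau(ba\psi(\lambda))=\tau(\lambda ba)=(m(a)\lambda)(b),
\]
so $m$ is also a map of right modules $\Lambda_\psi\to\Lambda^\vee$.
\end{proof}

We now drop the assumption on $\I$ and turn to the converse. Let $\delta_i:\Z\to\Z$ be the indicator function of $i+n\Z$.

\begin{lemma}\label{lem:corner}
Let $g\in X$ have a label $J$ which is not an interval, and let $i\in J$ and $i+1\notin J$. Then there is $f\in X$ such that
\[
  f(i)=g(i),\qquad f+\delta_i\in X,\qquad f\leq g\leq\nu f .
\]
\end{lemma}

\begin{proof}
Take $S$ as in Lemma~\ref{lem:cross}, and let $f$ have label $S\cup\{i\}$ and $f(i)=g(i)$. Then $f$ and $g$ agree at $i-1$, $i$ and $i+1$. The function $f'=f+\delta_i$ is a height function with label $J'=S\cup\{i+1\}$, so it lies in $X$.

The difference $g-f'$ vanishes at $i+1$ and at $i+n-1$. It falls at the steps in $J\setminus J'$, rises at the steps in $J'\setminus J$, and is constant at the other steps. If it were negative somewhere between $i+1$ and $i+n-1$, there would be $i+1<b<c<i+n$ with $b\in J\setminus J'$ and $c\in J'\setminus J$. As $i\in J\setminus J'$ and $i+1\in J'\setminus J$, this would contradict Theorem~\ref{thm:labels}. So $f=f'\leq g$ on this range. Together with $f(i)=g(i)$, this gives $f\leq g$.

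Suppose that $g\not\leq\nu f$. Proposition~\ref{prop:stable} yields $p$ with $f\leq p\leq g$ whose label is an interval. Then $p$ agrees with $g$ at $i-1$, $i$ and $i+1$, which forces $\ell(p)=\{i-k+1,\dots,i\}$. Hence $g(i-k)\geq p(i-k)=p(i)=g(i)$. So $g$ is constant from $i-k$ to $i$ and $J$ is an interval, a contradiction.
\end{proof}

\begin{prop}\label{prop:onlyif}
Suppose that $I\in\I$ is not an interval. If $\Lambda e_I$ is injective, then $I-k\in\I$.
\end{prop}

\begin{proof}
Choose $h$ with label $I$. The finite set $Y=\{f\in X\mid h\leq f\leq\nu h\}$ contains $h$ and indexes the basis elements of $\Lambda e_I$. Let $g$ be a maximal element of $Y$, and put $J=\ell(g)$ and $a=\mor gh$. Since $g\leq\nu h\leq\nu g$, the set $J$ is not an interval. By maximality, every basis element other than $e_J$ annihilates $a$ from the left, so $\C a$ is a simple submodule of $\Lambda e_I$. Injectivity has two consequences.

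\smallskip
(i) \emph{Every $f\in Y$ satisfies $f\leq g$.} Indeed, an indecomposable injective module has only one simple submodule, so $Y$ has only one maximal element.

\smallskip
(ii) \emph{Every $f\in X$ with $f\leq g\leq\nu f$ satisfies $h\leq f$.} To see this, consider the basis element $c=\mor gf$. For $\lambda\in\Lambda$, the coefficient of $c$ in $\lambda c$ is the coefficient of $e_J$ in $\lambda$, and this is also the scalar by which $\lambda$ acts on $a$. So $\lambda c\mapsto\lambda a$ is a well-defined homomorphism $\Lambda c\to\Lambda e_I$. It extends to $\Lambda$ by injectivity, whence $a=cd$ for some $d\in\Lambda$. By \eqref{eq:mult}, $c\Lambda$ is spanned by elements $\mor g{h'}$ with $h'\leq f$. Therefore $h\leq f$.

\smallskip
We claim that $g=\nu h$, which gives $I-k=J\in\I$. Otherwise the set $U=\{j\in\Z\mid g(j)<(\nu h)(j)\}$ is nonempty. If $j\in U$ and $j+1\in J$, then $j+1\in U$. If $j\in U$ and $j\notin J$, then $j-1\in U$. Moving right as long as the first rule applies, and then left as long as the second does, we reach some $i\in U$ with $i\in J$ and $i+1\notin J$.

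Let $f$ be given by Lemma~\ref{lem:corner}. By (ii), and because $i\in U$,
\[
  h\leq f\leq f+\delta_i\leq g+\delta_i\leq\nu h .
\]
So $f+\delta_i\in Y$, and (i) gives $f+\delta_i\leq g$. This is impossible, since $f(i)=g(i)$.
\end{proof}

We can now deduce Pasquali's theorem.

\begin{thm}\label{thm:main}
For a reduced $(k,n)$-Postnikov diagram $D$, the algebra $\Lambda=\underline{\on{End}}_B(T)$ is self-injective if and only if $D$ is symmetric. When this holds, $\psi$ is a Nakayama automorphism of $\Lambda$, and the Nakayama permutation is $\sigma(I)=I-k$.
\end{thm}

\begin{proof}
If $\Lambda$ is self-injective, then $I-k\in\I$ for every $I\in\I$. This follows from Theorem~\ref{thm:labels} for intervals and from Proposition~\ref{prop:onlyif} for the other labels. As $\I$ is finite we get $\I+k=\I$, and $D$ is symmetric by Lemma~\ref{lem:sym}.

If $D$ is symmetric, Lemma~\ref{lem:sym} and Proposition~\ref{prop:if} give $\Lambda_\psi\cong\Lambda^\vee$. Multiplying on the right by $e_{I-k}$, we obtain $\Lambda e_I=\Lambda\psi(e_{I-k})\cong(e_{I-k}\Lambda)^\vee$.
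\end{proof}

To pass to Jacobian algebras, let $A$ be the path algebra of $Q$ modulo the cyclic derivatives of $W$ with respect to the non-boundary arrows. Let $e\in A$ be the sum of the vertices which are intervals, so that $A/AeA=\wp(\underline Q,\underline W)$.

\begin{thm}[{\cite[Theorem 10.3]{BKM16}}]\label{thm:bkm}
There is an isomorphism $A\to\on{End}_B(T)$ which sends the vertex $I$ to the identity of $L_I$, and an arrow $I\to J$ to the morphism $\mor gh:L_I\to L_J$ with $\min(g-h)=0$.
\end{thm}

\begin{cor}\label{cor:jacobian}
The Jacobian algebra $\wp(\underline Q,\underline W)$ coincides with its completion, and it is self-injective if and only if $D$ is symmetric. When this holds, $\Psi$ is a Nakayama automorphism and $\sigma(I)=I-k$.
\end{cor}

\begin{proof}
The idempotent $e$ corresponds to the summand $B$ of $T$, so $AeA$ corresponds to the maps factoring through a projective. Thus $\wp(\underline Q,\underline W)\cong\Lambda$. A nonzero path gives a strictly increasing chain of height functions between some $h$ and $\nu h$, and such chains have bounded length. So all sufficiently long paths vanish, and completing has no effect. Finally, $\psi$ adds $k$ to the labels and preserves $\min(g-h)$, so it agrees with $\Psi$ on vertices and arrows. Now apply Theorem~\ref{thm:main}.
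\end{proof}

\begin{rmk}
The same results hold over the completion of $B$. With $\C[[t]]$ in place of $\C[t]$, each morphism space and its submodule of maps factoring through projectives are generated by the same monomials as before. So the algebra $\Lambda$ does not change.
\end{rmk}

\begin{rmk}\label{rmk:local}
The argument works one vertex at a time. Suppose that $I=\ell(h)$ is not an interval and that $I$ and $I-k$ both lie in $\I$. The elements $\mor gh$ and $\mor{\nu h}g$, for $g\in X$ with $h\leq g\leq\nu h$, are bases of $\Lambda e_I$ and $e_{I-k}\Lambda$. They are dual under the pairing which takes the coefficient of $\mor{\nu h}h$ in a product, so $\Lambda e_I\cong(e_{I-k}\Lambda)^\vee$. With Proposition~\ref{prop:onlyif}, this shows for any $D$, symmetric or not, that $\Lambda e_I$ is injective exactly when $I-k\in\I$.
\end{rmk}

\section{An example}\label{sec:ex}

Let $(k,n)=(2,6)$, so that the collections $\I$ are the triangulations of a hexagon. We list a height function by its values at $0,\dots,5$, and take $h$ with label $13$. The height functions between $h$ and $\nu h$ are
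\[
  h=(0,0,1,1,2,3),\qquad(0,0,1,2,2,3),\qquad\nu h=(0,0,1,2,3,3),
\]
with labels $13$, $14$ and $15$.

The triangulation with diagonals $13,35,15$ is invariant under adding $2$. Here $\Lambda e_{13}$ has the basis $e_{13},\mor{\nu h}h$, and these two elements are exchanged with $\mor{\nu h}h$ and $e_{15}$ by the pairing of Remark~\ref{rmk:local}. The algebra $\Lambda$ is the oriented $3$-cycle with radical square zero, which is self-injective.

For the triangulation with diagonals $13,14,15$, the algebra $\Lambda$ is the path algebra of $13\to14\to15$. Subtracting $2$ from the three diagonals gives $15$, $25$ and $35$. Only the first of these is a label, and accordingly $\Lambda e_{13}$ is the only indecomposable module that is both projective and injective.

\end{document}
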